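\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\bpf}{\noindent{\it Proof.~~}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}

\title{\bf PROJECTIVE MODULES AND CHERN NUMBERS OF QUANTUM FLAG MANIFOLDS}
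\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebraic $K$-groups of the coordinate algebra $\cO_q(G/L)$ of an arbitrary quantum flag
manifold are computed over any field and for any non-zero $q$, roots of unity included.
In particular, $K_0$ is free of rank $|W|/|W_L|$ and is generated by associated bundles.
In characteristic zero, and for $q$ not a root of unity, an explicit trace is attached to each
Schubert variety. Its Chern-Connes pairing with every associated bundle is given by the
Demazure formula, and these traces classify finitely generated projective modules up to stable
isomorphism. We also prove a splitting principle for noetherian $\cO_q(G)$-comodule algebras,
and show that all finitely generated projective $\cO_q(G)$-modules are stably free.
\end{abstract}

\section*{Introduction}

Hajac and Majid \cite{hm} found projectors for the line bundles over the standard Podle\'s
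sphere, and evaluated a trace on them to show that the bundle of winding number $-1$ is not free.
Our aim is to pass from this bundle to all finitely generated projective modules over all
quantum flag manifolds. Let $G$ be a simply connected semisimple group, $L$ a standard Levi
subgroup, $W$ and $W_L$ their Weyl groups, and $R$ the representation ring of the maximal torus.
We prove that, over any field $k$ and for any non-zero $q\in k$, the associated bundles $E(V)$
give isomorphisms
\[
(R^{W_L}\ot_{R^W}\Z)\ot K_n(k)\;\cong\;K_n(\cO_q(G/L)),\qquad n\geq 0 .
\]
Thus the algebraic $K$-groups are those of the classical flag variety. Under the assumptions
of \cite{hm}, namely that $k$ has characteristic zero and $q$ is not a root of unity, we also
construct traces $\tau_w$, $w\in W$, such that
\[
\langle\tau_w,E(V)\rangle=(D_w\,\ch V)(1),
\]
where $D_w$ is the Demazure operator. Those indexed by the minimal coset representatives form
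a basis of $\Hom(K_0(\cO_q(G/L)),\Z)$. The restriction on $q$ cannot be dropped from this
second result.

The computation of \cite{hm} was extended to all winding numbers by Hajac \cite{h}, and to
quantum projective spaces by D'Andrea and Landi \cite{dl}. Fredholm modules and indices for the
full flag manifold of $SU_q(3)$ and for irreducible flag manifolds are studied in \cite{vy}
and \cite{dos} respectively. The closest general result is due to Neshveyev and Tuset
\cite{nt}: for $0<q<1$ the $C^*$-completion of $\cO_q(G/L)$ is $KK$-equivalent to its
commutative counterpart. This neither determines the $K$-theory of the coordinate algebra nor
provides traces on it. Lehrer and Zhang \cite{lz} computed algebraic $K$-groups of quantum
homogeneous spaces, but for modules equivariant under the quantum group. For general $G$ and
$L$ we know of no earlier computation of the ordinary algebraic $K$-groups, and of no earlier
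family of traces separating $K_0$. For $q=1$ our $K$-theoretic statements are classical
(see \cite{pa,me}). The idea of letting Demazure operators act on equivariant $K$-groups comes
from \cite{kk,hls}. In \cite{hls} this action is deduced from a K\"unneth formula, whereas here
it is constructed directly and yields the K\"unneth formula. Our traces are assembled from
characters of Soibelman's representations \cite{so}, and generalise the trace of \cite{mnw}
used in \cite{hm}.

Section~1 collects the facts that we need about quantum groups and Demazure operators.
In Section~2 we make these operators act on the $K$-theory of relative Hopf modules, and obtain
a splitting principle for comodule algebras (Theorem~\ref{split}). In Section~3 we apply it to
quantum flag manifolds (Theorem~\ref{main}) and to the quantum group itself. The traces are
constructed and paired with $K_0$ in Section~4 (Theorem~\ref{index}). The Appendix establishes,
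for arbitrary $k$ and $q$, two finiteness properties of $\cO_q(G)$.

Until Section~4 the field $k$ and the element $q\in k\setminus\{0\}$ are arbitrary.
We write coproducts and coactions in the Sweedler notation, with summation understood, and
denote antipodes and counits by $S$ and $\varepsilon$. Projective modules are right modules.

\section{Preliminaries}

Let $X$ be the weight lattice of $G$, with simple roots $\alpha_i$ and fundamental weights
$\omega_i$, $i\in I$, and put $R=\Z[X]=\bigoplus_\lambda\Z e^\lambda$. The subgroup $L$
corresponds to a subset $J\subseteq I$. We write $w_0$ and $w_L$ for the longest elements of $W$
and $W_L$, and $W^L$ for the set of minimal representatives of $W/W_L$.
Let $U$ be Lusztig's quantum group with divided powers $E_i^{(n)}$, $F_i^{(n)}$ \cite{l93},
specialised at $v=q^{-1}$. All its modules are $X$-graded. The names of subgroups stand for the
following sets of generators:
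\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$G$: & all $E_i^{(n)}$, $F_i^{(n)}$, & $L$: & $E_j^{(n)}$, $F_j^{(n)}$ for $j\in J$,\\
$B$: & all $F_i^{(n)}$, & $B_L$: & $F_j^{(n)}$ for $j\in J$,\\
$B^+$: & all $E_i^{(n)}$, & $P_i$: & $E_i^{(n)}$ and all $F_j^{(n)}$.
\end{tabular}
\end{center}
The torus $T$ stands for the empty set. For each such $H$, let $\Rep H$ be the category of
graded modules that are unions of finite-dimensional ones. It is the category of right comodules
over the Hopf algebra $\cO(H)$ of matrix coefficients, whose antipode is bijective.
Restriction $\Rep H'\to\Rep H$ has a right adjoint $\Ind_H^{H'}$, given by the cotensor product
with $\cO(H')$. We write $k_\lambda$ for a one-dimensional module of weight $\lambda$, and
$z^\lambda$ for the corresponding group-like element.

\begin{definition}
Put $A=\cO_q(G):=\cO(G)$. The coordinate algebra of the {\em quantum flag manifold} is the
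subalgebra $\cO_q(G/L):=A^L$ of right $\cO(L)$-coinvariants. The {\em bundle associated} to a
finite-dimensional $L$-module $V$ is the right $A^L$-module $E(V):=\Hom_L(V,A)$.
\end{definition}

The left and right coactions of $\cO(T)$ give a bigrading $A=\bigoplus A_{\mu,\nu}$.
For $L=T$ we have $E(k_\lambda)=A_\lambda:=\bigoplus_\mu A_{\mu,\lambda}$. For each $i$ there
is a restriction map $\sigma_i:A\to\cO_{q_i}(SL_2)$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$.
As in \cite{hm}, the algebra $\cO_q(SL_2)$ has generators $\alpha,\beta,\gamma,\delta$, of
bidegrees $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$, with the relations
\begin{gather*}
\beta\alpha=q\alpha\beta,\quad \gamma\alpha=q\alpha\gamma,\quad \delta\beta=q\beta\delta,\quad
\delta\gamma=q\gamma\delta,\quad\beta\gamma=\gamma\beta,\\
\alpha\delta=1-\zeta,\quad\delta\alpha=1-q^2\zeta,\quad\mbox{where }\zeta:=-q^{-1}\beta\gamma .
\end{gather*}
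The monomials $\alpha^a\beta^b\gamma^c$ and $\beta^b\gamma^c\delta^d$, $d>0$, form a basis.

We use the following known facts. They hold for all $k$ and $q$, and also for $L$ in place of~$G$.

\begin{enumerate}
\item[(P1)] {\em Weyl modules} \cite{l93,l09,apw}. For dominant $\lambda$, the Weyl module
$V(\lambda)$ is the quotient of $U^-$ by the left ideal generated by the $F_i^{(n)}$ with
$n>\langle\lambda,\alpha_i^\vee\rangle$. It is finite dimensional, and
$\nabla(\lambda):=V(-w_0\lambda)^*\cong\Ind_B^Gk_\lambda$. The character identifies the
Grothendieck ring of finite-dimensional $G$-modules with $R^W$.

\item[(P2)] {\em Rank one} (\cite{apw}; for general $k$ and $q$ see \cite{rh,wo}). On
restriction to the $i$-th copy of $SL_2$, the derived functors of $\Ind_B^{P_i}$ become those of
induction from the Borel subgroup of $SL_2$. If $m=\langle\lambda,\alpha_i^\vee\rangle\geq0$, the
higher derived functors vanish on $k_\lambda$, and restriction identifies
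$\Ind_B^{P_i}k_\lambda$ with the dual Weyl module
$Y_m:=\mathrm{span}\{\alpha^a\beta^b\mid a+b=m\}$.

\item[(P3)] {\em String property} (\cite[Section~3]{ka}; over $\Z[v,v^{-1}]$,
\cite[Section~3]{rh}). For dominant $\lambda$, the duals $\nabla_w(\lambda)$ of the Demazure
modules are quotient $B$-modules of $\nabla(\lambda)$, with $\nabla_e(\lambda)=k_\lambda$ and
$\nabla_{w_0}(\lambda)=\nabla(\lambda)$. If $s_iw>w$, then $\nabla_{s_iw}(\lambda)$ is a quotient
$P_i$-module that maps onto $\nabla_w(\lambda)$. It has a filtration by submodules for the
$i$-th $SL_2$ such that, with the image filtration on $\nabla_w(\lambda)$, each graded piece of
this map is the identity of some $Y_m$ or its projection onto the highest weight line.

\item[(P4)] {\em Dual PBW basis} (\cite[Theorem~4.27]{ki}, \cite[Theorem~5.2]{gy}).
For $H=B,B^+$, let $N_H\subseteq\cO(H)$ be the subalgebra of left $\cO(T)$-coinvariants.
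It is the graded dual of $U^-$, respectively $U^+$, and is an iterated Ore extension of $k$.
We have $\cO(H)=\bigoplus_\lambda N_Hz^\lambda$, and $z^\lambda$ commutes with homogeneous
elements up to powers of $q$.

\item[(P5)] {\em Demazure operators} (\cite[Proposition~1.6]{kl}, \cite{kk},
\cite[Sections~1--2]{hls}). The operators
$D_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$ on $R$ are idempotent and satisfy the braid
relations, so that $D_w$ is defined by any reduced word for $w$. As operators,
\begin{equation}\label{leib}
D_i\circ f=s_i(f)\,D_i+\frac{f-s_if}{1-e^{-\alpha_i}},\qquad f\in R .
\end{equation}
The operator $D_{w_0}$ projects onto $R^W$. The ring $R$ is free of rank $|W|$ over $R^W$, the
$D_w$ form a basis of the left $R$-module $\mathrm{End}_{R^W}(R)$, and there are $a_j,b_j\in R$
such that
\begin{equation}\label{unit}
\textstyle\sum_j a_j\circ D_{w_0}\circ b_j=1 .
\end{equation}
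\end{enumerate}

We write $f\mapsto f(1)$ for the augmentation $e^\lambda\mapsto1$. It makes $\Z$ an $R$-module.

\begin{lem}\label{hecke}
{\rm(1)} If idempotent operators on an $R$-module satisfy the braid relations and
\eqref{leib}, then they satisfy \eqref{unit}.

{\rm(2)} The group $R^{W_L}\ot_{R^W}\Z$ is free abelian, and the maps $f\mapsto(D_wf)(1)$,
$w\in W^L$, form a basis of its dual.
\end{lem}
\bpf
(1) The ring generated by $R$ and symbols $D_i$, subject to these relations, is spanned over $R$
by the $D_w$. By (P5) it therefore acts faithfully on $R$, where \eqref{unit} holds.

(2) The dual of the free group $R\ot_{R^W}\Z$ is $\Z\ot_R\mathrm{End}_{R^W}(R)$, which settles
the case $L=T$. In general our group is the image of the idempotent $D_{w_L}$. If $w=w'w''$ with
$w'\in W^L$ and $w''\in W_L$, then $D_wD_{w_L}=D_{w'w_L}$. Hence the functionals given by the
$D_{w'w_L}$ form a basis of the dual of this image. On $R^{W_L}$ we have $D_{w'w_L}=D_{w'}$.
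\epf

\begin{lem}\label{union}
The $B$-module $\cO(B)$ is a direct sum of increasing unions of modules
$k_\lambda\ot V(\nu)^*$ with $\lambda$ strictly dominant. The same holds for $B_L\subseteq L$.
\end{lem}
\bpf
We have $\cO(B)=\bigoplus_\mu\Ind_T^Bk_\mu$, and $\Ind_T^Bk_\mu$ is the injective hull of
$k_\mu$. Since $V(\nu)$ is cyclic over $U^-$, the module $k_{\mu+\nu}\ot V(\nu)^*$ has socle
$k_\mu$, and so embeds in this hull. Comparing dimensions by (P1) and (P4), we see that the image
contains any given finite set of weight spaces once $\nu$ is sufficiently dominant.
\epf

\section{Demazure operators on relative Hopf modules}

In this section $C$ is a right noetherian right $A$-comodule algebra.

\begin{definition}
Let $\cM(H,C)$ be the category of right $C$-modules in $\Rep H$. We denote by $K'_n(H,C)$ the
Quillen $K$-groups of the abelian subcategory of objects that are finitely generated over $C$.
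\end{definition}

Tensoring on the left makes $K'_n(H,C)$ a module over the Grothendieck ring of
finite-dimensional $H$-modules. The category $\cM(B,A)$ is the quantum flag variety of
\cite{bk}. The following splitting principle is a quantum version of a theorem of
Merkurjev~\cite{me}.

\begin{theorem}\label{split}
For all $n\geq0$, restriction and tensor product give an isomorphism
\[
\theta_L:\;R^{W_L}\ot_{R^W}K'_n(G,C)\longrightarrow K'_n(L,C).
\]
\end{theorem}

We first prove this with $B$ in place of $L$, and then descend to $T$ and $L$.

Call a {\em kernel} an $\cO(B)$-bicomodule $\cK$ with a right $A$-action for which both
coactions are $A$-linear, the action on tensor products being diagonal. Examples are $A$,
$\cO(P_i)$ and $\cO(B)$. For $M\in\Rep B$, let $M*\cK$ be the cobar complex with terms
$M\ot\cO(B)^{\ot n}\ot\cK$, $n\geq0$. It computes the derived functors of the cotensor product
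$M\Box_B\cK$, so that $M*\cO(H)$ computes derived induction from $B$ to $H$. The operation $*$
extends to complexes bounded below. It is exact and associative, preserves quasi-isomorphisms,
and has $\cO(B)$ as a unit up to natural quasi-isomorphism. With the diagonal actions, $M*\cK$ is
a complex in $\cM(B,C)$ whenever $M$ is, and a product of kernels is a complex of kernels.

For $V\in\Rep G$ we have the tensor identity
\begin{equation}\label{tens}
(M*\cK)\ot V\cong(M\ot V)*\cK,
\end{equation}
given by
$m\ot h_1\ot\dots\ot h_n\ot x\ot y\mapsto
m\ot y_{(0)}\ot h_1y_{(1)}\ot\dots\ot h_ny_{(n)}\ot xy_{(n+1)}$.
If $\cK=\cO(H)$, it holds for all $V\in\Rep H$, and is an isomorphism in $\cM(H,C)$ when
$V\in\cM(H,C)$. Let $\cK(\mu,\nu)$ be the kernel obtained by multiplying the $\cO(B)$-legs of the
left and right coactions on the left by $z^\mu$ and $z^\nu$ respectively. Then
\begin{equation}\label{twist}
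M*\cK(\mu,\nu)\cong k_\nu\ot\big((k_{-\mu}\ot M)*\cK\big).
\end{equation}

\begin{prop}\label{kernels}
{\rm(1)} We have $\cO(P_i)(\omega_j,\omega_j)\cong\cO(P_i)$ for $j\neq i$, and there is an exact
sequence of kernels
\begin{equation}\label{ses}
0\to\cO(P_i)(\omega_i,s_i\omega_i)\to\cO(P_i)\to\cO(B)\to0 .
\end{equation}

{\rm(2)} If $w=s_{i_r}\cdots s_{i_1}$ is reduced, the iterated coproduct induces a
quasi-isomorphism
\[
A/I_w\longrightarrow\cO(P_{i_1})*\dots*\cO(P_{i_r}),
\]
where the subkernel $I_w$ depends only on $w$, and $I_{w_0}=0$.
\end{prop}
\bpf
(1) The isomorphism is left multiplication by the group-like $z^{\omega_j}\in\cO(P_i)$. The
two-dimensional $P_i$-module with weights $\omega_i$ and $s_i\omega_i$ has a matrix coefficient
$\beta_i$ that restricts to $\beta$ on the $i$-th $SL_2$ and to zero on $B$. The two
$\cO(B)$-coactions send it to $z^{\omega_i}\ot\beta_i$ and $\beta_i\ot z^{s_i\omega_i}$.
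Hence left multiplication by $\beta_i$, followed by restriction, defines a complex of kernels
\eqref{ses}. Its exactness can be tested after applying $\cO(B)*{-}$. By Lemma~\ref{union} and
\eqref{tens}, it suffices to apply $k_\lambda*{-}$ with
$m=\langle\lambda,\alpha_i^\vee\rangle\geq1$. By (P2) and \eqref{twist}, all three terms then have
cohomology only in degree zero, where we obtain $0\to Y_{m-1}\to Y_m\to k\to0$. The first map
multiplies by $\beta$ and the second sets $\beta=0$, so this sequence is exact.

(2) Let $\lambda$ be dominant and $s_iu>u$. The adjunction map
$\nabla_{s_iu}(\lambda)\to\nabla_u(\lambda)*\cO(P_i)$ is a quasi-isomorphism. Indeed, by (P2) this
can be checked for the $i$-th $SL_2$, and there on the graded pieces of (P3). For a projection
onto the highest weight line it is part of (P2), and for an identity map it follows from
\eqref{tens} and the case $m=0$ of (P2).

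Let $\cK$ be the product in the statement. By induction on $r$, the complex $k_\lambda*\cK$ has
cohomology $\nabla_w(\lambda)$, concentrated in degree zero. The map
$\nabla(\lambda)=k_\lambda\Box_BA\to k_\lambda*\cK$ induces the quotient map onto
$\nabla_w(\lambda)$, since both maps arise by adjunction from $\nabla(\lambda)\to k_\lambda$.
By \eqref{tens}, for every $M=k_\lambda\ot V(\nu)^*$ the complex $M*\cK$ has cohomology only in
degree zero, and $M\Box_BA$ maps onto it. The kernel of this map depends only on $w$, and
vanishes for $w=w_0$. By Lemma~\ref{union} the same is true for $M=\cO(B)$, which is the claim.
\epf

\begin{corollary}\label{finite}
Let $(H,H',u)$ be $(B,P_i,s_i)$, $(B,G,w_0)$ or $(B_L,L,w_L)$. Derived induction from $H$ to
$H'$ has finite cohomological dimension, preserves finite-dimensionality, and sends $k$ to $k$.
Its Euler characteristic on $k_\lambda$ is $D_ue^\lambda$. It sends finitely generated objects
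of $\cM(H,C)$ to complexes with finitely generated cohomology.
\end{corollary}
\bpf
Apply $k_\lambda*{-}$ to \eqref{ses} and argue by induction on
$|\langle\lambda,\alpha_i^\vee\rangle|$, starting from (P2). This shows that $k_\lambda*\cO(P_i)$
has finite-dimensional cohomology, lying in degrees $0$ and $1$, with Euler characteristic
$D_ie^\lambda$. Every $B$-module is a union of iterated extensions of the $k_\lambda$, so the
assertions about $H$-modules follow for $P_i$. They follow for $G$ by
Proposition~\ref{kernels}(2), and for $L$ by the same arguments applied to $L$.

A finitely generated object of $\cM(H,C)$ is a quotient of some $V\ot C$ with $\dim V<\infty$,
and the kernel is again finitely generated. The last assertion holds for $V\ot C$ by
\eqref{tens}. It follows in general by descending induction on the cohomological degree.
\epf

The groups $K'_n(H,C)$ can be computed from the Waldhausen category of bounded below complexes in
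$\cM(H,C)$, of suitably bounded cardinality, whose total cohomology is finitely generated
\cite[1.9.8, 1.11.7]{tt}. Thus, by Corollary~\ref{finite}, the exact functors ${-}*\cO(P_i)$ and
${-}*A$ induce maps
\[
\cD_i:K'_n(B,C)\to K'_n(B,C),\qquad \ind:K'_n(B,C)\to K'_n(G,C).
\]
Quasi-isomorphic kernels induce equal maps, and exact sequences of kernels give additive
relations. Write $\res$ for restriction. The tensor identity and additivity give
\begin{equation}\label{proj}
\ind(f\cdot\res\,x)=D_{w_0}(f)\cdot x,\qquad f\in R,\quad x\in K'_n(G,C).
\end{equation}

\begin{prop}\label{borel}
The map $\theta_B:R\ot_{R^W}K'_n(G,C)\to K'_n(B,C)$, $f\ot x\mapsto f\cdot\res\,x$, is an
isomorphism.
\end{prop}
\bpf
By \eqref{tens} and $k*\cO(P_i)\simeq k$, the coproduct $\cO(P_i)\to\cO(P_i)*\cO(P_i)$ is a
quasi-isomorphism. Hence $\cD_i^2=\cD_i$. Proposition~\ref{kernels}(2) shows that the $\cD_i$
satisfy the braid relations and that $\cD_{w_0}=\res\circ\ind$. Proposition~\ref{kernels}(1)
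and \eqref{twist} give
\[
\cD_i=1+e^{s_i\omega_i}\,\cD_i\,e^{-\omega_i},\qquad
\cD_i\,e^{\omega_j}=e^{\omega_j}\cD_i\quad(j\neq i).
\]
These are the relations \eqref{leib} for $f=e^{\omega_i}$ and $f=e^{\omega_j}$. The set of $f$
satisfying \eqref{leib} is a subring closed under inversion of units, so it is all of $R$.
By Lemma~\ref{hecke}(1), $\sum_ja_j\cD_{w_0}b_j=1$.

Put $\psi(y)=\sum_ja_j\ot\ind(b_jy)$. The last identity says that $\theta_B\psi=1$. On the other
hand, \eqref{proj} and \eqref{unit} yield
$\psi\theta_B(f\ot x)=\sum_ja_jD_{w_0}(b_jf)\ot x=f\ot x$.
\epf

To pass from $B$ to $T$ we need an equivariant form of Quillen's theorem on filtered rings
\cite[\S6]{qu} (cf.~\cite{lz}). For an algebra $N$ in $\Rep H$, let $\cN(N)$ be the category of
finitely generated $N$-$C$-bimodules in $\Rep H$.

\begin{lem}\label{quillen}
Let $N=\bigoplus_{d\geq0}N_d$ be a graded algebra with $N_0=k$ and $\dim N_d<\infty$ that is an
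iterated Ore extension of $k$. Suppose that $N$ is an algebra in $\Rep H$ and that every
$N_{\leq d}$ is an $H$-submodule. Then $M\mapsto N\ot M$ induces isomorphisms
$K'_n(H,C)\cong K_n(\cN(N))$.
\end{lem}
\bpf
Let $\Gamma$ be either the Rees algebra $\tilde N=\bigoplus_dN_{\leq d}\,t^d$ or
$\bar N=\tilde N/(t)$. These are connected graded algebras in $\Rep H$, isomorphic as algebras to
$N[t]$ and $N$. Hence $\Gamma$ has finite global dimension and $\Gamma\ot C^{op}$ is left
noetherian. Let $\cN^{gr}(\Gamma)$ be the $\Z$-graded version of $\cN(\Gamma)$. Each of its
objects $M$ is a quotient of a finite sum of the objects $\Gamma\ot M_d$, and so has a finite
resolution by objects that are free over $\Gamma$. On such objects the filtration by the
$\Gamma M_{\leq d}$ is exact and functorial, with quotients $\Gamma\ot(M/\Gamma_{>0}M)_d$.
The resolution and additivity theorems therefore give
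\[
K_n(\cN^{gr}(\Gamma))\cong K'_n(H,C)\ot\Z[x,x^{-1}],
\]
where $x$ shifts the degree.

Setting $t=1$ identifies $\cN(N)$ with the quotient of $\cN^{gr}(\tilde N)$ by the $t$-power
torsion objects. (An object generated by a finite-dimensional $H$-submodule $V$ is the image of
$\bigoplus_dN_{\leq d}VC\,t^d$.) By d\'evissage, the torsion objects have the $K$-groups of
$\cN^{gr}(\bar N)$. The exact sequence $0\to t\tilde N\ot M\to\tilde N\ot M\to\bar N\ot M\to0$
shows that the map $K_n(\cN^{gr}(\bar N))\to K_n(\cN^{gr}(\tilde N))$ is multiplication by
$1-x$. This map is injective with cokernel $K'_n(H,C)$, and the localisation sequence completes
the proof.
\epf

\noindent{\it Proof of Theorem~\ref{split}.~~}
Let $H$ be $B$ or $B_L$, and grade $N=N_H$ by the height of the weight. The $F_i^{(n)}$ lower
this degree, so Lemma~\ref{quillen} applies by (P4). Moreover, $N$ is a right coideal subalgebra,
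$\cO(H)$ is free over it, and $\cO(H)/N_{>0}\cO(H)=\cO(T)$. By Takeuchi's theorem \cite{ta},
$M\mapsto M/N_{>0}M$ is an equivalence from left $N$-modules in $\Rep H$ to $\Rep T$. It commutes
with tensoring on the right by $H$-modules, and so identifies $\cN(N)$ with the finitely
generated objects of $\cM(T,C)$. It sends $N\ot M$ to the restriction of $M$. Hence restriction
$K'_n(H,C)\to K'_n(T,C)$ is an isomorphism.

Consequently $K'_n(B,C)\to K'_n(B_L,C)$ is an isomorphism, and so is
$\theta_{B_L}:R\ot_{R^W}K'_n(G,C)\to K'_n(B_L,C)$ by Proposition~\ref{borel}. Now let $\res$
and $\ind$ refer to $B_L\subseteq L$, and let $\iota$ be the inclusion $R^{W_L}\subseteq R$.
Corollary~\ref{finite} and the tensor identity give
\[
\res\circ\theta_L=\theta_{B_L}\circ(\iota\ot1),\qquad
\ind\circ\theta_{B_L}=\theta_L\circ(D_{w_L}\ot1),\qquad \ind\circ\res=1 .
\]
Since also $D_{w_L}\circ\iota=1$, the map $\theta_L$ is a retract of an isomorphism.
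\epf

\section{Projective modules over quantum flag manifolds}

We now take $C=A$, which is noetherian by the Appendix. The first task is to translate
$K'_n(L,A)$ into the $K$-theory of projective modules. Some care is needed because $\cO(L)$ may
fail to be cosemisimple.

\begin{prop}\label{galois}
The extension $A^L\subseteq A$ is a faithfully flat $\cO(L)$-Galois extension, and
$M\mapsto M^L$ is an equivalence from $\cM(L,A)$ to right $A^L$-modules. The modules $E(V)$ are
finitely generated and projective. Both $A^L$ and $A$ are right noetherian of finite right global
dimension.
\end{prop}
\bpf
We start with a statement about representations.

\begin{lem}\label{summand}
Every short exact sequence of finite-dimensional $L$-modules is a direct summand of the
restriction of a short exact sequence of finite-dimensional $G$-modules.
\end{lem}
\bpf
Define the {\em level} as the linear function on $X$ equal to $0$ on $\alpha_j$, $j\in J$, and to
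$1$ on the other simple roots. Every $L$-module is the direct sum of its levels, so we may assume
that the sequence $0\to V'\to V\to V''\to0$ lies in a single level. Embed $V$ in a sum of copies
of $\cO(B_L)$, use Lemma~\ref{union}, and induce to $L$. This embeds $V$ in a finite sum of
modules $\nabla_L(a)\ot\nabla_L(b)$, all of which may be taken of the same level as $V$.

Let $\lambda$ be a large multiple of $\sum_{i\notin J}\omega_i$. By (P1), the top level of
$\nabla(a+\lambda)$ is $\nabla_L(a+\lambda)$, and likewise for $b$. Hence
$\tilde V:=k_\lambda\ot V\ot k_\lambda$ lies in the top level of the $G$-module
$\bigoplus\nabla(a+\lambda)\ot\nabla(b+\lambda)$. By the triangular decomposition,
$U\tilde V=U^-\tilde V$ has top level $\tilde V$, and the same holds for
$\tilde V':=k_\lambda\ot V'\ot k_\lambda$. Thus the twisted sequence is one level of
$0\to U\tilde V'\to U\tilde V\to U\tilde V/U\tilde V'\to0$. To remove the twist, tensor on both
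sides with $\nabla(\lambda)^*$, which contains $k_{-\lambda}$ as an $L$-direct summand.
\epf

On finite-dimensional $G$-modules we have $\Hom_L(M,A)\cong M^*\ot A^L$, which is exact in $M$.
By the lemma, $A$ is an injective $L$-module and $A\to\cO(L)$ is onto. The latter makes the
canonical map $A\ot A\to A\ot\cO(L)$ surjective. Schneider's theorem \cite[Theorem~I]{sc} now
gives the first two assertions. In particular, $A^L$ is right noetherian.

By \cite[(1.6)]{doi}, every object of $\cM(L,A)$ is an injective $L$-module. Hence
$\Hom_L(V,{-})$ is exact on $\cM(L,A)$, that is, $V\ot A$ is projective for every $V\in\Rep L$.
This applies to $E(V)=(V^*\ot A)^L$.

For the global dimension we adapt an argument of \cite{ll}. Let $M\in\cM(L,A)$. For a right
$A$-module $Q$, equip $Q\ot M$ with the diagonal action and with the coaction on $M$ alone.
The map
\[
M\ot A\to A\ot M,\qquad m\ot x\mapsto x_{(1)}\ot mx_{(2)},
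\]
is an isomorphism from the projective object induced by the $L$-module $M$. Hence $Q\ot M$ is
projective whenever $Q$ is. By the Appendix, $k$ has a finite projective resolution
$Q_\bullet$ over $A$, and $Q_\bullet\ot M$ is then a projective resolution of $M$ of the same
length. Omitting the coactions gives the claim for $A$.
\epf

\begin{theorem}\label{main}
For every field $k$, every $q\in k\setminus\{0\}$ and every $n\geq0$, the map
\[
(R^{W_L}\ot_{R^W}\Z)\ot K_n(k)\longrightarrow K_n(\cO_q(G/L)),\qquad
\ch V\ot x\longmapsto[E(V)]\cdot x,
\]
is an isomorphism. In particular, $K_0(\cO_q(G/L))$ is free of rank $|W|/|W_L|$ and is
generated by the associated bundles.
\end{theorem}
\bpf
By the fundamental theorem of Hopf modules, $\cM(G,A)$ is equivalent to the category of vector
spaces, and tensoring with $V$ multiplies dimensions by $\dim V$. Hence $K'_n(G,A)=K_n(k)$, with
$R^W$ acting through the augmentation. By Proposition~\ref{galois} and the resolution theorem,
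$K'_n(L,A)=K_n(A^L)$. Under these identifications the map in question is $\theta_L$ composed with
the automorphism induced by $e^\lambda\mapsto e^{-\lambda}$. The claims follow from
Theorem~\ref{split} and Lemma~\ref{hecke}(2).
\epf

\begin{corollary}
For all $k$ and $q$, the line bundles associated to distinct one-dimensional $L$-modules are not
stably isomorphic. If $L\neq G$, the extension $A^L\subseteq A$ is not cleft.
\end{corollary}
\bpf
The numbers $(D_ie^\lambda)(1)=\langle\lambda,\alpha_i^\vee\rangle+1$ depend only on the class of
$E(k_\lambda)$, and they determine $\lambda$. A cleaving map would send $z^{\omega_i}$,
$i\notin J$, to an invertible element of $E(k_{\omega_i})$, making this module free of rank one.
\epf

For $SL_2$ and $q$ as in \cite{hm}, the second assertion is their Corollary~4.2.
Non-cleftness over quantum flag manifolds is also treated in~\cite{co}.

\begin{corollary}
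For all $k$ and $q$, we have $K_0(\cO_q(G))=\Z$. Thus every finitely generated projective
$\cO_q(G)$-module is stably free.
\end{corollary}
\bpf
Let $N=k[x_i\mid i\in I]$, with $x_i$ of weight $\omega_i$, viewed as an algebra in $\Rep T$.
The functor that sets all $x_i=1$ sends $\cN(N)$ to finitely generated $A$-modules. It is exact,
being the weight zero part of the localisation at the $x_i$. Every finitely generated $A$-module
$M$ is in its image: let $A_\lambda$ act on $k[X]\ot M$ with the weight shift $\lambda$, and take
the sub-bimodule generated by a finite set of generators of $M$. By Lemma~\ref{quillen} and
Theorem~\ref{split}, the objects $N\ot k_\lambda\ot A$ generate $K_0(\cN(N))$, and all of them are
sent to $A$. As $A$ has finite global dimension, $[A]$ generates $K_0(A)$. The counit shows that
it has infinite order.
\epf

We close this section with projectors for the line bundles over the full flag manifold.
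Given $\lambda\in X$, choose a finite-dimensional $G$-module with a basis of weights
$\mu_0=\lambda,\mu_1,\dots,\mu_r$. Let $u_{jl}$ be its matrix coefficients, and put
\begin{equation}\label{xy}
x_j=u_{j0}\in A_{\mu_j,\lambda},\qquad y_j=S^{-1}(u_{0j})\in A_{-\mu_j,-\lambda}.
\end{equation}
The antipode axiom gives $\sum_jx_jy_j=1$. Hence $f_\lambda:=(y_jx_l)_{j,l}$ is an idempotent
matrix over $A^T$, and $p\mapsto(y_jp)_j$ is an isomorphism of $A_\lambda$ onto
$f_\lambda(A^T)^{r+1}$. For the fundamental representation of $SL_2$ this is the projector
$f_{-1}$ of~\cite{hm}.

\section{Chern-Connes pairing for all projective modules}

In this section $k$ has characteristic zero and, except in the last remark, $q$ is not a root of
unity. A trace $\tau$ pairs with the module defined by an idempotent matrix $f$ by
$\langle\tau,f\rangle=\tau(\mathrm{Tr}f)$. We shall obtain traces on $A^T$ as values at
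$1\in T$ of functionals that depend rationally on a point of the torus.

Let $\F$ be the field of fractions of $k[X]$, and $\F_0\subseteq\F$ the local ring at the
augmentation ideal. The group $W$ and the operators $D_i$ act on $\F$ and preserve $\F_0$.
(For $D_i$, note that an element of $\F_0$ can be written with an $s_i$-invariant denominator
not vanishing at $1$.)

\begin{definition}
Let $w\in W$. A linear map $\varphi:A\to\F$ is a {\em $w$-trace} if
\[
\varphi(xy)=e^{\mu-w\nu}\varphi(yx)\qquad\mbox{for all }x\in A_{\mu,\nu},\ y\in A .
\]
\end{definition}

Taking $y=1$, we see that a $w$-trace vanishes on $A_{\mu,\nu}$ unless $\mu=w\nu$. The counit is
an $e$-trace.

\begin{lem}\label{conv}
If $\varphi$ is a $u$-trace and $\psi$ is a $w$-trace, then
$x\mapsto\varphi(x_{(1)})\,u(\psi(x_{(2)}))$ is a $uw$-trace.
\end{lem}
\bpf
The coproduct maps $A_{\mu,\nu}$ to $\bigoplus_\kappa A_{\mu,\kappa}\ot A_{\kappa,\nu}$. On each
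summand, moving $x$ past $y$ produces the factor
$e^{\mu-u\kappa}\,u(e^{\kappa-w\nu})=e^{\mu-uw\nu}$.
\epf

The algebra $\cO_{q_i}(SL_2)$ acts on the space with basis $v_0,v_1,\dots$ by
\[
\alpha v_n=v_{n+1},\quad\beta v_n=-q_i^{n+1}v_n,\quad\gamma v_n=q_i^nv_n,\quad
\delta v_n=(1-q_i^{2n})v_{n-1}.
\]
Let $\pi_i$ be the composition of this representation with $\sigma_i$, and put
\[
\chi_i(x)=\sum_{n\geq0}\pi_i(x)_{nn}\,e^{n\alpha_i},\qquad
\vartheta_i(x)=\chi_i(x)-\frac{\varepsilon(x)}{1-e^{\alpha_i}} .
\]

\begin{lem}\label{chi}
The map $\chi_i$ is an $s_i$-trace, $\chi_i(1)=(1-e^{\alpha_i})^{-1}$, and
$\vartheta_i(A_{0,0})\subseteq\F_0$.
\end{lem}
\bpf
Among the basis monomials only the $\beta^b\gamma^c$ have diagonal entries. They give the series
$(-q_i)^b(1-q_i^{b+c}e^{\alpha_i})^{-1}$, so $\chi_i$ takes values in $\F$. If $x\in A_{\mu,\nu}$
and $\sigma_i(x)\neq0$, then $\mu-\nu\in\Z\alpha_i$, and $\pi_i(x)$ raises the index $n$ by
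$d=\langle\mu+\nu,\alpha_i^\vee\rangle/2$. Shifting the summation index gives
$\chi_i(xy)=e^{d\alpha_i}\chi_i(yx)$, and $d\alpha_i=\mu-s_i\nu$. Finally,
$\sigma_i(A_{0,0})\subseteq k[\zeta]$. The functional $\vartheta_i$ takes the value $0$ on $1$,
and the value $(1-q_i^{2m}e^{\alpha_i})^{-1}$ on $\zeta^m$, $m>0$. The latter lies in $\F_0$
because $q$ is not a root of unity.
\epf

To each word $\mathbf i=(i_1,\dots,i_r)$ in $I$ we attach a map $\Phi_{\mathbf i}:A\to\F$ by
\begin{equation}\label{rec}
\Phi_\emptyset=\varepsilon,\qquad
\Phi_{(i,\mathbf i)}(x)=\frac{\Phi_{\mathbf i}(x)}{1-e^{-\alpha_i}}
+\chi_i(x_{(1)})\;s_i\big(\Phi_{\mathbf i}(x_{(2)})\big).
\end{equation}
Both summands can have a pole at $1$. The point is that on $A^T$ the poles cancel.

\begin{prop}\label{regular}
{\rm(1)} There are $u$-traces $\Phi_{\mathbf i,u}$, $u\in W$, such that
$\Phi_{\mathbf i}=\sum_u\Phi_{\mathbf i,u}$ and
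$\sum_u\Phi_{\mathbf i,u}(1)\,u=D_{i_1}\cdots D_{i_r}$ as operators on $\F$.

{\rm(2)} We have $\Phi_{\mathbf i}(A^T)\subseteq\F_0$, and evaluation of $\Phi_{\mathbf i}$ at
$1\in T$ defines a trace $\tau_{\mathbf i}:A^T\to k$.
\end{prop}
\bpf
(1) This follows by induction from Lemmas~\ref{conv} and~\ref{chi}, because
\begin{equation}\label{dem}
D_i=\frac{1}{1-e^{-\alpha_i}}+\frac{1}{1-e^{\alpha_i}}\,s_i .
\end{equation}

(2) By (1), $\Phi_{\mathbf i}$ vanishes on $A_{\kappa,0}$ for $\kappa\neq0$. Let $x\in A_{0,0}$,
and let $x'\ot x''$ be the component of its coproduct in $A_{0,0}\ot A_{0,0}$. Only this
component contributes to \eqref{rec}, and $\varepsilon(x')x''=x$. Thus \eqref{dem} turns
\eqref{rec} into
\[
\Phi_{(i,\mathbf i)}(x)=D_i\big(\Phi_{\mathbf i}(x)\big)
+\vartheta_i(x')\;s_i\big(\Phi_{\mathbf i}(x'')\big).
\]
By induction and Lemma~\ref{chi}, this lies in $\F_0$. For $x\in A_{\mu,0}$ and $y\in A^T$,
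part (1) gives $\Phi_{\mathbf i}(xy)=e^\mu\Phi_{\mathbf i}(yx)$. Evaluating at $1$ yields the
trace property.
\epf

For each $w\in W$ choose a reduced word $w=s_{i_1}\cdots s_{i_r}$, and let $\tau_w$ be the
restriction of $\tau_{\mathbf i}$ to $A^L\subseteq A^T$.

\begin{theorem}\label{index}
Let $k$ be of characteristic zero, and let $q$ not be a root of unity. For every $w\in W$ and
every finite-dimensional $L$-module $V$,
\[
\langle\tau_w,E(V)\rangle=(D_w\,\ch V)(1).
\]
The traces $\tau_w$, $w\in W^L$, define an isomorphism $K_0(\cO_q(G/L))\to\Z^{W^L}$.
Thus two finitely generated projective $\cO_q(G/L)$-modules are stably isomorphic if and only if
these $|W|/|W_L|$ Chern numbers agree.
\end{theorem}
\bpf
By Proposition~\ref{galois}, $E(V)\ot_{A^L}A^T\cong\Hom_T(V,A)$. This is the direct sum of the
$A_\lambda$ over the weights of $V$, counted with multiplicity. So it suffices to prove the
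formula for $L=T$ and $V=k_\lambda$. With $x_j$ and $y_j$ as in \eqref{xy}, every $u$-trace
$\varphi$ satisfies
\[
\sum_je^{\mu_j}\varphi(y_jx_j)=e^{u\lambda}\sum_j\varphi(x_jy_j)=\varphi(1)\,e^{u\lambda}.
\]
Summing over the components in Proposition~\ref{regular}(1), we obtain
\[
\sum_je^{\mu_j}\,\Phi_{\mathbf i}(y_jx_j)=D_we^\lambda .
\]
Each term on the left lies in $\F_0$, and evaluation at $1$ gives
$\tau_w(\mathrm{Tr}f_\lambda)=(D_we^\lambda)(1)$. The remaining assertions follow from
Theorem~\ref{main} and Lemma~\ref{hecke}(2).
\epf

For dominant $\lambda$, the number $\langle\tau_w,A_\lambda\rangle$ is the dimension of a
Demazure module, that is, the Euler characteristic of the classical line bundle on the Schubert
variety of $w$. For $SL_2$ we get $\tau_s=\varepsilon+\tau^1$, where $\tau^1$ is the trace of
\cite{mnw}, and $\langle\tau^1,A_{n\omega}\rangle=n$. This recovers the pairings of
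\cite{hm,h}. For $SL_3$ and any $\lambda=a\omega_1+b\omega_2$, the six Chern numbers of
$A_\lambda$ are
\begin{gather*}
1,\qquad a+1,\qquad b+1,\qquad\tfrac12(b+1)(2a+b+2),\\
\tfrac12(a+1)(a+2b+2),\qquad\tfrac12(a+1)(b+1)(a+b+2).
\end{gather*}

\begin{remark}\rm
Theorem~\ref{index} fails at every root of unity, already for the Podle\'s sphere. Indeed, for
$n\geq1$,
\[
[\alpha\beta\zeta^{n-1},\gamma\delta]
=-q^{1-2n}\big((1-q^{2n})\zeta^n-(1-q^{2n+2})\zeta^{n+1}\big).
\]
Hence, for any trace $\tau$, the number $(1-q^{2n})\tau(\zeta^n)$ is independent of $n$. If $q$ is
a root of unity, it is zero. Since $\mathrm{Tr}f_\omega=1+(1-q^2)\zeta$, no trace then
distinguishes $A_\omega$ from $A_0$, although their classes differ by Theorem~\ref{main}.
We make no claim here about cyclic cocycles of higher degree.
\hfill$\Diamond$
\end{remark}

\section*{Appendix}

We prove that, for all $k$ and $q$, {\em the algebra $A$ is noetherian and its trivial module $k$
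has a finite projective resolution}. For $q$ not a root of unity this is known \cite{bg,gz}.

The first argument is that of \cite[Theorem~I.8.18]{bg}. By \cite[3.3]{l09}, $A$ is generated by
the matrix coefficients $u_{ab}$ of a single finite-dimensional module, with a basis of weights
$\mu_a$. Order them so that the height of $\mu_a-\mu_b$ is non-decreasing. The $R$-matrix of
\cite[32.1.5]{l93} is triangular and is defined for all $k$ and $q$ (see \cite[1.6]{l09}).
Because it is a module map, $u_{ac}u_{bd}$ equals a non-zero multiple of $u_{bd}u_{ac}$ plus a
combination of products $u_{a'c}u_{b'd}$ with $\mu_{a'}<\mu_a$ and products $u_{bd'}u_{ac'}$ with
$\mu_{c'}>\mu_c$. Each of these products has a factor that precedes $u_{ac}$. An algebra with
finitely many generators obeying such relations is noetherian \cite[Proposition~I.8.17]{bg}.

For the second assertion we use the algebra map $A\to\cO(B)\ot\cO(B^+)$ given by the coproduct
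and restriction. It is injective by the triangular decomposition (cf.~\cite[3.7]{l09}), and we
regard it as an inclusion. Put $N'=S(N_B)$, $N''=N_{B^+}$ and $Z^\lambda=z^\lambda\ot z^\lambda$.
The left and right weights of the two tensor factors match, so $A$ lies in the subalgebra
\[
\Lambda=\bigoplus_{\lambda\in X}(N'\ot N'')\,Z^\lambda .
\]
By (P4), $\Lambda$ is an iterated skew Laurent extension of an iterated Ore extension of $k$.
Hence it has finite global dimension.

Let $\lambda$ be dominant. The matrix coefficients $u\mapsto f(uv_\lambda)$, where $v_\lambda$ is
the highest weight vector of $V(\lambda)$, lie in $(N'\ot1)Z^\lambda$. They include $Z^\lambda$
itself. The resulting map $V(\lambda)^*\to N'$ is dual to $U^-\to V(\lambda)$. By (P1), for
homogeneous $n'\in N'$ we therefore have $(n'\ot1)Z^\lambda\in A$ once $\lambda$ is sufficiently
dominant. Symmetrically, the coefficients of $\nabla(\lambda)$ taken with the highest weight
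coordinate show that $(1\ot n'')Z^\lambda\in A$ for homogeneous $n''\in N''$ and sufficiently
dominant $\lambda$. Since $Z^\lambda$ commutes with homogeneous elements up to scalars,
$(n'\ot n'')Z^\mu\in AZ^{\mu-2\lambda}$. Thus $\Lambda$ is the directed union of the free left
$A$-modules $AZ^{-\lambda}$, $\lambda$ dominant, and so it is flat.

The counit of $A$ extends to the character $\varepsilon\ot\varepsilon$ of $\Lambda$. For every
right $A$-module $M$, flatness gives
\[
\mathrm{Tor}^A_n(M,k)\cong\mathrm{Tor}^\Lambda_n(M\ot_A\Lambda,k),
\]
which vanishes when $n$ exceeds the global dimension of $\Lambda$. As $A$ is noetherian, the left
module $k$ has finite projective dimension. The antipode carries this over to the right
module~$k$.
\epf

\small
\begin{thebibliography}{MNW91}

\bibitem[APW91]{apw} Andersen, H.H.; Polo, P.; Wen, K.: Representations of Quantum Algebras.
Invent.\ Math.\ {\bf 104} 1--59 (1991)

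\bibitem[BK06]{bk} Backelin, E.; Kremnizer, K.: Quantum Flag Varieties, Equivariant Quantum
$\mathcal D$-Modules, and Localization of Quantum Groups. Adv.\ Math.\ {\bf 203} 408--429 (2006)

\bibitem[BG02]{bg} Brown, K.A.; Goodearl, K.R.: Lectures on Algebraic Quantum Groups.
Birkh\"auser 2002

\bibitem[CO21]{co} Carotenuto, A.; \'O Buachalla, R.: Principal Pairs of Quantum Homogeneous
Spaces. arXiv:2111.11284

\bibitem[DL10]{dl} D'Andrea, F.; Landi, G.: Bounded and Unbounded Fredholm Modules for Quantum
Projective Spaces. J.\ K-Theory {\bf 6} 231--240 (2010)

\bibitem[DOS19]{dos} Das, B.; \'O Buachalla, R.; Somberg, P.: Compact Quantum Homogeneous
K\"ahler Spaces. arXiv:1910.14007

\bibitem[D-Y85]{doi} Doi, Y.: Algebras with Total Integrals. Commun.\ Alg.\ {\bf 13} 2137--2159
(1985)

\bibitem[GY21]{gy} Goodearl, K.R.; Yakimov, M.T.: Integral Quantum Cluster Structures.
Duke Math.\ J.\ {\bf 170} (2021), arXiv:2003.04434

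\bibitem[GZ07]{gz} Goodearl, K.R.; Zhang, J.J.: Homological Properties of Quantized Coordinate
Rings of Semisimple Groups. Proc.\ London Math.\ Soc.\ {\bf 94} 647--671 (2007)

\bibitem[H-PM00]{h} Hajac, P.M.: Bundles over Quantum Sphere and Noncommutative Index Theorem.
K-Theory {\bf 21} 141--150 (2000)

\bibitem[HM99]{hm} Hajac, P.M.; Majid, S.: Projective Module Description of the $q$-Monopole.
Commun.\ Math.\ Phys.\ {\bf 206} 247--264 (1999)

\bibitem[HLS10]{hls} Harada, M.; Landweber, G.D.; Sjamaar, R.: Divided Differences and the Weyl
Character Formula in Equivariant K-Theory. Math.\ Res.\ Lett.\ {\bf 17} 507--527 (2010)

\bibitem[K-M93]{ka} Kashiwara, M.: The Crystal Base and Littelmann's Refined Demazure Character
Formula. Duke Math.\ J.\ {\bf 71} 839--858 (1993)

\bibitem[KL87]{kl} Kazhdan, D.; Lusztig, G.: Proof of the Deligne-Langlands Conjecture for Hecke
Algebras. Invent.\ Math.\ {\bf 87} 153--215 (1987)

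\bibitem[K-Y12]{ki} Kimura, Y.: Quantum Unipotent Subgroup and Dual Canonical Basis.
Kyoto J.\ Math.\ {\bf 52} 277--331 (2012)

\bibitem[KK90]{kk} Kostant, B.; Kumar, S.: $T$-Equivariant $K$-Theory of Generalized Flag
Varieties. J.\ Differential Geom.\ {\bf 32} 549--603 (1990)

\bibitem[LZ09]{lz} Lehrer, G.I.; Zhang, R.B.: Quantum Group Actions on Rings and Equivariant
K-Theory. arXiv:0912.3569

\bibitem[LL95]{ll} Lorenz, M.E.; Lorenz, M.: On Crossed Products of Hopf Algebras.
Proc.\ Amer.\ Math.\ Soc.\ {\bf 123} 33--38 (1995)

\bibitem[L-G93]{l93} Lusztig, G.: Introduction to Quantum Groups. Birkh\"auser 1993

\bibitem[L-G09]{l09} Lusztig, G.: Study of a $\mathbf Z$-Form of the Coordinate Ring of a
Reductive Group. J.\ Amer.\ Math.\ Soc.\ {\bf 22} 739--769 (2009)

\bibitem[MNW91]{mnw} Masuda, T.; Nakagami, Y.; Watanabe, J.: Noncommutative Differential Geometry
on the Quantum Two Sphere of Podle\'s.~I. K-Theory {\bf 5} 151--175 (1991)

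\bibitem[M-A98]{me} Merkurjev, A.S.: Comparison of the Equivariant and the Standard $K$-Theory of
Algebraic Varieties. St.\ Petersburg Math.\ J.\ {\bf 9} 815--850 (1998)

\bibitem[NT12]{nt} Neshveyev, S.; Tuset, L.: Quantized Algebras of Functions on Homogeneous
Spaces with Poisson Stabilizers. Commun.\ Math.\ Phys.\ {\bf 312} 223--250 (2012)

\bibitem[P-I94]{pa} Panin, I.A.: On the Algebraic $K$-Theory of Twisted Flag Varieties.
K-Theory {\bf 8} 541--585 (1994)

\bibitem[Q-D73]{qu} Quillen, D.: Higher Algebraic $K$-Theory.~I. Lecture Notes in Math.\
{\bf 341} 85--147 (1973)

\bibitem[RH03]{rh} Ryom-Hansen, S.: A $q$-Analogue of Kempf's Vanishing Theorem.
Mosc.\ Math.\ J.\ {\bf 3} 173--187 (2003)

\bibitem[S-HJ90]{sc} Schneider, H.-J.: Principal Homogeneous Spaces for Arbitrary Hopf Algebras.
Isr.\ J.\ Math.\ {\bf 72} 167--195 (1990)

\bibitem[S-Y91]{so} Soibelman, Ya.S.: The Algebra of Functions on a Compact Quantum Group, and
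its Representations. Leningrad Math.\ J.\ {\bf 2} 161--178 (1991)

\bibitem[T-M79]{ta} Takeuchi, M.: Relative Hopf Modules -- Equivalences and Freeness Criteria.
J.\ Algebra {\bf 60} 452--471 (1979)

\bibitem[TT90]{tt} Thomason, R.W.; Trobaugh, T.: Higher Algebraic $K$-Theory of Schemes and of
Derived Categories. In: The Grothendieck Festschrift III, 247--435. Birkh\"auser 1990

\bibitem[VY14]{vy} Voigt, C.; Yuncken, R.: Equivariant Fredholm Modules for the Full Quantum Flag
Manifold of $SU_q(3)$. arXiv:1412.3686

\bibitem[W-D97]{wo} Woodcock, D.: Schur Algebras and Global Bases: New Proofs of Old Vanishing
Theorems. J.\ Algebra {\bf 191} 331--370 (1997)

\end{thebibliography}
\end{document}
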